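# Sharp limits on the Aharonov–Bohm effect in two-pulse echoes of glasses at low temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic-field dependence of polarization echoes in glasses has repeatedly been ascribed to the Aharonov–Bohm phase of collectively tunneling atoms, with an effective charge treated as a fit parameter. We determine how large this effect can be for any number of charged atoms in an arbitrary potential. The answer depends on one constant $\kappa$, fixed by the atomic charges, masses and displacements. States with excitation energy up to $E$ carry an orbital moment of at most $\mu=2\sqrt{\kappa E}$. For pulses of any strength the echo is analytic in the field $B$, with a growth rate that limits the width and depth of the central peak. In the resonant regime its relative change is at most $\sin^2(\mu Bt_0/\hbar)$, where $t_0$ is the pulse separation. An Aharonov–Bohm ring attains this bound and has the $Bt_0$ scaling that the flip-flop model lacks. For a typical cluster of 200 atoms resonant at 1 GHz, the flux period exceeds 3000 T. In the resonant regime, a minimum at the observed field of 14 mT then has a relative depth below $5\times10^{-5}$.

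## I. INTRODUCTION

Below about 1 K the properties of glasses are dominated by atomic tunneling [1]. The usual description is a two level system (TLS) with asymmetry $\Delta$ and tunneling amplitude $\Delta_0$,

$$H_{\rm TLS}=\tfrac12(\Delta\sigma_z+\Delta_0\sigma_x).\tag{1}$$

This Hamiltonian contains no magnetic field. Nevertheless, the dielectric constant [2] and the two-pulse echo [3,4] of multicomponent glasses respond to weak fields. At 12 mK, 1 GHz and $t_0\simeq2\,\mu$s, the echo of three different glasses has a maximum at $B=0$ and a first minimum near 14 mT. The width of the central peak depends on the product $Bt_0$ [4]. Glycerol shows a large isotope effect [5].

One group of theories relies on the Aharonov–Bohm phase. Kettemann, Fulde and Strehlow [6] considered a Mexican hat potential, for which

$$\Delta_0(B)=\Delta_0\cos(\pi B/B_0),\qquad B_0=h/(QS),\tag{2}$$

where $S$ is the loop area. They needed a charge $Q\approx4\times10^5e$ and attributed it to collective motion. Würger [7] obtained a linear orbital splitting from coupled pairs. Akbari and Langari [8] applied Eq. (2) to flip-flop pairs and reproduced several features of the echo numerically. Their result is restricted to small flux and does not scale with $Bt_0$. They argued that interacting clusters of about 200 atoms [9] could supply the required flux. Jug and coworkers [10,11] later developed a three-well model with a large fitted coupling and applied it to the echo and the isotope effect.

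The other main approach is based on nuclear quadrupole moments [12,13], and the experiments favor it [4,5]. However, the objections to orbital theories concern single-particle estimates or the predictions of particular models. They leave open whether another potential, with more wells or more atoms, could succeed. To our knowledge, no limit valid for all such potentials has been given.

In this paper we derive that limit and exhibit a model that reaches it. We start from the Schrödinger equation of the atoms, so the effective charge is no longer free. The tools are known. The ground-state representation and estimates with complex parameters are standard [14,15], and magnetic eigenvalues have been bounded by the size of the vector potential [16]. The band-limited dependence of expectation values on a bounded coupling is used in quantum computing [17]. The new results are the potential-independent bounds on the echo, their sharpness in the resonant regime, and the restrictions they place on collective tunneling.

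Section II defines the tunneling center and bounds its magnetic moment. Its response to the pulses is treated in Sec. III. In Sec. IV we bound the echo amplitude and compare with experiments and earlier models. Section V contains a discussion, and the longer proofs are in the appendices.

## II. EFFECTIVE TUNNELING CENTER

Consider $N$ atoms with charges $q_j$, masses $M_j$ and displacements $\mathbf u_j$ from chosen reference positions. They move in a bounded connected region of configuration space with hard walls, or on a closed connected constraint surface. The potential $V$ is real, smooth and bounded, and otherwise arbitrary. The center may therefore have any number of wells, and it may consist of several interacting TLSs.

In the coordinates $\sqrt{M_j}\,\mathbf u_j$, the Hamiltonian in a field $B\mathbf n$ is

$$H_B=\Big(-\frac{i\hbar}{\sqrt2}\nabla-Ba\Big)^2+V,\qquad a_j=\frac{q_j\,\mathbf n\times\mathbf u_j}{\sqrt{8M_j}}.\tag{3}$$

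Changing the reference positions is a gauge transformation. We define

$$\kappa=\max|a|^2=\max\sum_j\frac{q_j^2\,|\mathbf n\times\mathbf u_j|^2}{8M_j},\tag{4}$$

where the maximum is over the allowed configurations.

Let $\psi_0>0$ be the zero-field ground state and $E_g$ its energy. Insert $\psi=\psi_0f$ in $\langle\psi|H_B-E_g|\psi\rangle$. The cross term between $a$ and $\nabla\psi_0$ is purely imaginary and drops out. Integration by parts, with $H_0\psi_0=E_g\psi_0$, then removes the potential:

$$K_B\equiv H_B-E_g=(D-Ba)^\dagger(D-Ba),\qquad D=-\frac{i\hbar}{\sqrt2}\,\psi_0\nabla\psi_0^{-1}.\tag{5}$$

Denote the eigenvalues of $K_B$ by $E_0(B)\le E_1(B)\le\dots$. By the min-max principle, $\sqrt{E_k(B)}$ is the minimum, over $(k+1)$-dimensional subspaces, of the largest value of $\|(D-Ba)\psi\|/\|\psi\|$. Since $\|a\psi\|\le\sqrt\kappa\,\|\psi\|$, the triangle inequality gives

$$\big|\sqrt{E_k(B)}-\sqrt{E_k(0)}\big|\le\sqrt\kappa\,|B|\tag{6}$$

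for every level and every field.

The orbital moment at zero field is $\hat\mu=a^\dagger D+D^\dagger a$. Any normalized superposition of states with energies up to $E$ has $\|D\psi\|\le\sqrt E$. Hence

$$|\langle\psi|\hat\mu|\psi\rangle|\le2\|a\psi\|\,\|D\psi\|\le\mu\equiv2\sqrt{\kappa E}.\tag{7}$$

Only the mean square displacements in these states are needed for Eq. (7).

These inequalities fix a minimum flux period. Suppose that the two lowest levels are split by $\Delta_0$ at zero field and cross at $B_0/2$, as in Eq. (2). Equation (6) gives $\sqrt{E_1}\ge\sqrt{\Delta_0}-\sqrt\kappa B_0/2$ and $\sqrt{E_0}\le\sqrt\kappa B_0/2$ at the crossing. Therefore

$$B_0\ge\sqrt{\Delta_0/\kappa},\qquad QS\le h\sqrt{\kappa/\Delta_0}.\tag{8}$$

Using Eq. (2) only at small flux, as in Ref. [8], does not avoid this restriction. If the splitting follows Eq. (2) to order $B^2$ and $E_2(0)\ge4\Delta_0$, we show in Appendix A that

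$$B_0\ge\frac{\pi}{\sqrt{10}}\sqrt{\Delta_0/\kappa}.\tag{9}$$

Equations (6)–(8) cannot be improved. Let atoms with a common ratio $q/M$ move in step on circles of radii $R_j$ normal to $\mathbf n$, with no barrier. This is a Mexican hat with a flat brim. With $\mathcal I=\sum_jM_jR_j^2$ and $\Gamma=\frac12\sum_jq_jR_j^2$, its levels are

$$\frac{(\hbar\ell-\Gamma B)^2}{2\mathcal I},\qquad \ell=0,\pm1,\dots,\qquad \kappa=\frac{\Gamma^2}{2\mathcal I}.\tag{10}$$

The square roots of the levels have slopes $\pm\sqrt\kappa$. The first doublet has $E=\hbar^2/2\mathcal I$ and moments $\pm\hbar\Gamma/\mathcal I=\pm2\sqrt{\kappa E}$. The flux period is $\hbar/|\Gamma|=\sqrt{E/\kappa}$.

## III. THE RESPONSE OF A TUNNELING CENTER TO A TWO PULSE ECHO

The echo is sensitive to phases accumulated over thousands of periods, and it also depends on eigenfunctions and populations. A bound on the levels alone is therefore insufficient.

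As in every tunneling model, we keep the $n$ lowest levels. Here $n$ is arbitrary and the levels are the exact ones of $H_B$. Let $\Pi_B$ project onto them, and let $P$ be the dipole moment along the electric field $\xi(t)$. The center starts in the thermal state $\rho_B$ of these levels, at $\beta=1/k_BT$. Its propagator $U_B(t)$ is generated by $\Pi_B[K_B-\xi(t)P]\Pi_B$, and the signal is

$$\mathcal P(B,t)={\rm Tr}\,[P\,U_B(t)\,\rho_B\,U_B(t)^{-1}].\tag{11}$$

We make no resonance approximation and no expansion in $\xi$ or $B$.

Let $E=E_{n-1}(0)$ be the highest level kept, and let $g=\sqrt{E_n(0)}-\sqrt E>0$. For a field range $B_1$ define

$$r=\frac{2B_1\sqrt\kappa}{g},\qquad\eta=\frac r{1-r},\qquad\mu_*=\frac{2\sqrt\kappa\,(\sqrt E+B_1\sqrt\kappa)}{\sqrt{1-\eta^2}}.\tag{12}$$

We also set $p=\|P\Pi_0\|+\eta\|P\|$ and $\theta=(p/\hbar)\int|\xi|\,dt$. The following statement is proved in Appendix A.

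*If $r\le1/4$ and $\beta\mu_*B_1\le2/5$, the signal extends analytically to complex fields $|z|\le B_1$, and*

$$|\mathcal P(z,t)|\le4p\,e^{4\eta\theta}\exp\big(2\mu_*t\,|{\rm Im}\,z|/\hbar\big).\tag{13}$$

Both conditions are mild, and $\mu_*\to\mu$ as $r\to0$ with $B_1\sqrt\kappa\ll\sqrt E$.

Phase-sensitive detection measures $A(B)=\langle\int w(t)\mathcal P(B,t)\,dt\rangle$. The weight $w$ is real, obeys $\int|w|\,dt\le1$, and vanishes after a time $t_e\simeq2t_0$. The brackets denote the average over centers. Taking for $\mu_*$ its largest value in the ensemble, we find

$$|A(z)|\le\Lambda\,e^{\sigma|{\rm Im}\,z|},\qquad\sigma=\frac{2\mu_*t_e}{\hbar},\qquad\Lambda=\langle4p\,e^{4\eta\theta}\rangle.\tag{14}$$

Reflection in a plane containing both fields reverses $B$ and leaves $P$ unchanged. We assume that a center and its mirror image are equally probable, so that $A$ is even in $B$. Otherwise our statements apply to its even part.

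A sharper result holds in the *resonant regime*, defined by the following usual approximations:

- The pulses connect the ground state to one group of levels with energies up to $E\simeq\hbar\omega$, and the rotating-wave approximation applies.
- The width of the group, including its Zeeman splitting, is small compared with the pulse bandwidth and with $k_BT$.
- The detuning $\epsilon$ of the group has a broad smooth distribution, independent of the internal structure of the group.
- The Hamiltonian of the group is linear in the field, $h=h_0-B\hat\mu$. All orders in $Bt_0$ are kept.

The drive then couples $|0\rangle$ to a single bright state $|b\rangle$, the normalized projection of $P|0\rangle$ onto the group. Pulse $i$ acts as

$$|0\rangle\to\alpha_i|0\rangle+\gamma_i|b\rangle,\qquad|b\rangle\to-\gamma_i^*|0\rangle+\alpha_i^*|b\rangle,$$

and gives the remaining states a phase. The thermal state is a multiple of the identity, which gives no signal, plus a multiple of $|0\rangle\langle0|$.

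Put $C(t)=\langle b|e^{-iht/\hbar}|b\rangle$. At a time $t'$ after the second pulse, the amplitudes of $|0\rangle$ and $|b\rangle$ are

$$c_0=\alpha_2\alpha_1-\gamma_2^*\gamma_1e^{-i\epsilon t_0}C(t_0),\qquad c_b=\gamma_2\alpha_1e^{-i\epsilon t'}C(t')+e^{-i\epsilon(t_0+t')}(\dots).$$

Only one term of the coherence $c_0^*c_b$ survives the average over $\epsilon$ near $t'=t_0$. It is $-\alpha_1\gamma_1^*\gamma_2^2\,C(t_0)^*C(t')\,e^{-i\epsilon(t'-t_0)}$. Thus

$$A(B)=\big\langle A_c\,|C(t_0)|^2\big\rangle,\tag{15}$$

where $A_c$ is the field-independent amplitude that the center would give as an ordinary TLS. Equation (15) is a case of the known theory of echo modulation [12,13,18]. The additional information here is that $\|\hat\mu\|\le\mu$ within the group, by Eq. (7).

## IV. RESULTS ON ECHO AMPLITUDE

### A. Magnetic field dependence

We first treat the general case. The constant $\Lambda$ in Eq. (14) counts nonresonant centers too, so it is much larger than the echo. Analyticity allows us to replace it by the largest amplitude $A_{\max}$ of the echo itself in a window $|B|\le L$.

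Choose $v>0$ with $L\cosh v\le B_1$ and an integer $m>4/v$. Put $\varphi=\arcsin(B/L)$. Appendix B shows that

$$|A(B)-A(0)|\le(A_{\max}+2\delta)\times\begin{cases}(m\varphi)^2/2&\text{at every }|B|\le L,\\[2pt](m\varphi)^4/24&\text{if }A'(B)=0,\end{cases}\tag{16}$$

where

$$\delta=\frac{2\Lambda\exp(\sigma L\sinh v-mv)}{e^{v-4/m}-1}.\tag{17}$$

The correction $\delta$ falls exponentially with $m$, so the required $m$ depends only logarithmically on $\Lambda$. When $\sigma L\gg\ln(\Lambda/A_{\max})$, one can make $\delta$ negligible with $m/L$ close to $\sigma$. For $|B|\ll L$ one then has $m\varphi\simeq4\mu Bt_0/\hbar$.

In the resonant regime let $A_2=\langle|A_c|\rangle$. This is the unmodulated two-level echo when all centers contribute with the same sign. Appendix B gives

$$|A(B)-A(0)|\le A_2\times\begin{cases}\sin^2(\mu Bt_0/\hbar)&\text{for }\mu|B|t_0\le\pi\hbar/2,\\[2pt]\tfrac13(\mu Bt_0/\hbar)^4&\text{if }A'(B)=0.\end{cases}\tag{18}$$

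Equations (16) and (18) are our main results. They hold for every potential. Their second lines bound the depth of a minimum in terms of its position.

### B. Effect of pulse separation

If the excited group is a single level, then $|C|=1$. A two-level transition, including that of a flip-flop pair, therefore has no modulation in $t_0$ once the detunings are broadly distributed. The field can only change the number and strength of the resonant transitions. The numerical averages of Ref. [8] instead used a window of tunneling amplitudes narrower than the Rabi frequency.

The ring of Eq. (10) does produce a modulation. For an electric field in its plane, $|b\rangle$ is the symmetric combination of $\ell=\pm1$. These states shift by $\mp\mu B$, so $C(t)=\cos(\mu Bt/\hbar)$. A spread of radii supplies the inhomogeneous broadening without changing $\mu=\hbar|q|/2M$. For aligned rings resonant on this transition,

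$$A(B)=A(0)\cos^2(\mu Bt_0/\hbar).\tag{19}$$

This echo has a central peak followed by a minimum, and it depends only on $Bt_0$.

It also gives equality in the first line of Eq. (18) over the whole range. Hence, at given $\kappa$ and $E$, no potential produces a stronger orbital effect in the resonant regime. The growth rate of Eq. (19) at complex $B$ is $2\mu t_0/\hbar$, within a factor of two of the general rate $\sigma$.

### C. Dependence on the electric field and temperature

In the resonant regime, pulse strength and temperature enter only through $A_c$. They can change the relative weights of different centers, and thereby the shape of the curve, but Eq. (18) remains valid.

In the general case the drive enters Eq. (16) through $A_{\max}$ and $\Lambda$. Temperature restricts $B_1$ and determines how many levels must be kept. For a fixed set of levels, neither changes the rate $\sigma$.

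### D. Comparison with experiments and earlier models

As a reference we take a cluster of $N=200$ atoms [9]. We use $q^2/M=6\times10^{-12}\,{\rm C^2/kg}$, slightly above the average for the formal charges in SiO$_2$. The root mean square transverse displacement is taken to be at most 0.2 Å. With $E/h=1$ GHz,

$$\kappa=6\times10^{-32}\ {\rm J/T^2},\qquad\mu=4.0\times10^{-28}\ {\rm J/T}=0.08\,\mu_N,\tag{20}$$

where $\mu_N$ is the nuclear magneton. These inputs are estimates, and the results scale with them through Eq. (4).

*The central peak.* At $B=14$ mT and $t_0=2\,\mu$s we have $\mu Bt_0/\hbar=0.106$. By Eq. (18), the echo changes by at most $0.012A_2$. Since the observed curve has a minimum at this field [4], the second line applies and limits its depth to $5\times10^{-5}A_2$. A depth of $0.1A_2$ would require about $10^4$ atoms with the same displacements.

The general bound can be evaluated without the resonance approximation. Keep levels up to $E/h=2$ GHz, with $g\ge0.1\sqrt E$, $T=12$ mK and $t_e=4.5\,\mu$s. For $B_1=6$ T we find $r<0.03$, $\beta\mu_*B_1<0.03$ and $\sigma<49\ {\rm T}^{-1}$. The choice $L=5$ T, $v=0.6$, $m=310$ gives $\delta<3\times10^{-13}\Lambda$. Even for $\Lambda=10^{10}A_{\max}$, a minimum at 14 mT is shallower than $0.024A_{\max}$.

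*The Mexican hat and flip-flop models.* For the reference cluster with $\Delta_0/h=1$ GHz, Eqs. (8) and (9) give $B_0\gtrsim3300$ T. For a loop of radius 2 Å this means $Q\lesssim10e$, far below $4\times10^5e$. The pair model of Ref. [8] inherits this limit from its constituent TLSs.

The bound also covers the coupled rings of Ref. [6]. Take $4\times10^5$ unit charges of mass 16 u on such loops, with arbitrary interactions. Then $\kappa=1.9\times10^{-27}\,{\rm J/T^2}$. A level crossing at 0.1 T requires $\Delta_0/k_B<6\,\mu$K, whereas the value fitted there is 12.2 mK.

*The three-well model.* With the parameters fitted to BaO–Al$_2$O$_3$–SiO$_2$ in Ref. [10], the lowest gap of a favorably oriented center grows from 30 mK to about 150 mK in 0.1 T. Since $E_0(B)\ge0$, Eq. (6) requires $\kappa\gtrsim6\times10^{-23}\,{\rm J/T^2}$. This is $10^9$ times the reference value. Those parameters cannot arise from the orbital motion of the 5 to 10 ions proposed there.

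## V. SUMMARY AND DISCUSSION

We have bounded the Aharonov–Bohm contribution to the two-pulse echo for an arbitrary cluster of charged atoms. The general bound allows any number of levels and any pulse strength. The bound for the resonant regime is attained by a ring, whose echo has the $Bt_0$ scaling missing from the flip-flop model.

The results explain why collective tunneling helps less than has been assumed. When $N$ atoms circulate together, their flux couplings add, but so do their moments of inertia. The excitation energy falls accordingly. At the energy selected by the microwave frequency, the largest moment grows only as $\sqrt N$.

The bounds have definite limits. They concern a finite center, whose response to the drive is restricted to its low-lying levels. Electrons enter only through the potential and the atomic charges. Relaxation is not treated, although a field-independent damping factor for each center leaves the proofs unchanged. Coherent motion of many thousands of atoms is not excluded, but Eqs. (16) and (18) state how large $\kappa$ must be for any measured peak.

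Spin moments are not subject to Eq. (7). The ring would need $\mu\simeq1.2\,\mu_N$ to place its minimum at 14 mT, and the nuclei in these glasses have moments of that order. Our results thus support the nuclear interpretation [12,13] by an argument independent of the isotope experiments.

## APPENDIX A: THE LOW-ENERGY LEVELS IN A COMPLEX MAGNETIC FIELD

We take $D$ to be closed on the form domain of $H_0$. For $z=B+iy$ define

$$\mathcal D_z=\begin{pmatrix}0&D^\dagger-za^\dagger\\D-za&0\end{pmatrix}.\tag{A1}$$

The operator $\mathcal D_0$ is self-adjoint, and its nonzero spectrum consists of $\pm\sqrt{E_k(0)}$. The perturbation is bounded, $\|\mathcal D_z-\mathcal D_0\|\le|z|\sqrt\kappa$. The upper block of $\mathcal D_z^2$ is the analytic continuation $K_z$ of Eq. (5).

**The projector.** On the lines $\zeta=\pm(\sqrt E+g/2)+is$, the resolvent of $\mathcal D_0$ has norm at most $(g^2/4+s^2)^{-1/2}$. For $|z|\le B_1$ the Neumann series converges there. The Riesz projector $\mathcal Q_z$ onto the spectrum between the two lines is therefore analytic [15], and

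$$\|\mathcal Q_z-\mathcal Q_0\|\le\frac{2}{2\pi}\,\frac{B_1\sqrt\kappa}{1-r}\int\frac{ds}{g^2/4+s^2}=\eta\le\frac13.\tag{A2}$$

Conjugation by ${\rm diag}(1,-1)$ reverses the sign of $\mathcal D_z$. The contour is symmetric, so $\mathcal Q_z$ is block diagonal. Its upper block $\Pi_z$ has rank $n$, commutes with $K_z$, and equals $\Pi_B$ for real fields. Replacing $B$ by $z$ in Eq. (11), with the trace taken on the range of $\Pi_z$, gives the analytic continuation of the signal.

**The imaginary part of the energy.** Let $\psi$ be a unit vector in the range of $\Pi_z$, and put $\chi=(D-za)\psi$. The vector $\Phi=\mathcal D_z(\psi,0)=(0,\chi)$ lies in the range of $\mathcal Q_z$. Hence

$$\|(1-\mathcal Q_0)\Phi\|=\|(\mathcal Q_z-\mathcal Q_0)\Phi\|\le\eta\|\Phi\|.$$

Since $\|\mathcal Q_0\mathcal D_0\|\le\sqrt E$, we also have $\|\mathcal Q_0\Phi\|\le\sqrt E+B_1\sqrt\kappa$. The two components are orthogonal, so

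$$\|\chi\|\le\frac{\sqrt E+B_1\sqrt\kappa}{\sqrt{1-\eta^2}}.\tag{A3}$$

Now $\langle\psi|K_z\psi\rangle=\langle\chi+2iy\,a\psi|\chi\rangle$. It follows that

$$|{\rm Im}\langle\psi|K_z\psi\rangle|\le2|y|\sqrt\kappa\,\|\chi\|\le\mu_*|y|.\tag{A4}$$

**The propagator.** Writing $\psi=\Pi_0\psi+(\Pi_z-\Pi_0)\psi$ gives $\|P\psi\|\le p$. Thus $\Pi_zP$ has norm at most $(1+\eta)p\le4p/3$ on the range of $\Pi_z$. Because $\langle\psi|P\psi\rangle$ is real and $\|\Pi_z^\dagger-\Pi_z\|\le2\eta$,

$$|{\rm Im}\langle\psi|\Pi_zP\psi\rangle|=|{\rm Im}\langle(\Pi_z^\dagger-\Pi_z)\psi|P\psi\rangle|\le2\eta p.\tag{A5}$$

The logarithm of the norm of an evolving state therefore changes at a rate of at most $(\mu_*|y|+2\eta p|\xi|)/\hbar$. Integrating forward or backward in time gives

$$\|U_z(t)^{\pm1}\|\le\exp\big(\mu_*|y|t/\hbar+2\eta\theta\big).\tag{A6}$$

**The thermal state.** On the range of $\Pi_z$ write $K_z=k_1+ik_2$, with $k_1$ and $k_2$ Hermitian. Equation (A4) gives $x\equiv\beta\|k_2\|\le2/5$. Let $Z_1={\rm Tr}\,e^{-\beta k_1}$. By Hölder's inequality, the $j$th term of the Dyson series for $e^{-\beta K_z}$ has trace norm at most $Z_1x^j/j!$. Hence

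$$\|e^{-\beta K_z}\|_1\le e^xZ_1,\qquad|{\rm Tr}\,e^{-\beta K_z}|\ge(2-e^x)Z_1.$$

Since $e^x<3/2$, the partition function does not vanish and $\|\rho_z\|_1\le3$. Multiplying the bounds on $\Pi_zP$, $U_z$, $\rho_z$ and $U_z^{-1}$ proves Eq. (13).

**Small flux.** Suppose $E_1(0)=\Delta_0$ and $E_2(0)\ge4\Delta_0$. Then $\sqrt{\Delta_0}$ is a simple eigenvalue of $\mathcal D_0$, at a distance of at least $\sqrt{\Delta_0}$ from the rest of the spectrum. For $|z|\sqrt\kappa<\sqrt{\Delta_0}/2$ it continues to an analytic eigenvalue $\lambda(z)$ with $|\lambda(z)-\lambda(0)|\le|z|\sqrt\kappa$.

Time reversal makes $\lambda$ even. Cauchy's estimate bounds its quadratic coefficient by $2\kappa/\sqrt{\Delta_0}$. Thus $E_1(B)\ge\Delta_0-4\kappa B^2+O(B^4)$, while $E_0(B)\le\kappa B^2$ by Eq. (6). Comparison with Eq. (2) gives $\pi^2\Delta_0/2B_0^2\le5\kappa$, which is Eq. (9).

## APPENDIX B: THE WIDTH AND DEPTH OF THE CENTRAL PEAK

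We use the inequality of Duffin and Schaeffer [19]. If $F$ is entire of exponential type at most $s$, and is real with $|F|\le F_0$ on the real axis, then there

$$F'^2+s^2F^2\le s^2F_0^2.\tag{B1}$$

Iteration gives Bernstein's inequality $|F^{(j)}|\le s^jF_0$.

We also need an elementary fact. Let $f$ be real and even, with $f'(x)=0$. The cubic that matches $f$ and $f'$ at $\pm x$ is then constant. The remainder formula of Hermite interpolation yields

$$|f(0)-f(x)|\le\frac{x^4}{24}\max|f''''|.\tag{B2}$$

**General case.** The function $f(\varphi)=A(L\sin\varphi)$ is even, periodic and analytic for $|{\rm Im}\,\varphi|\le v$. Shifting the contour and using Eq. (14), its Fourier coefficients obey

$$|f_k|\le\Lambda\exp(\sigma L\sinh v-|k|v).$$

With $(1+l/m)^4\le e^{4l/m}$ for $l\ge1$, summation of the geometric series gives

$$\sum_{|k|>m}(k/m)^4|f_k|\le\delta.\tag{B3}$$

The Fourier sum over $|k|\le m$ is therefore bounded by $A_{\max}+\delta$. Apply Bernstein's inequality to this sum and Eq. (B3) to the remainder. The result is

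$$|f^{(j)}|\le m^j(A_{\max}+2\delta),\qquad j=2,4.$$

Taylor's formula with $f'(0)=0$ gives the first line of Eq. (16), and Eq. (B2) gives the second.

**Resonant regime.** In a basis of real eigenfunctions, $h_0$ and $|b\rangle$ are real, while $\hat\mu$ is imaginary and antisymmetric. Transposition shows that $C(t)$ is even in $B$. For complex fields, $|C(\pm t)|\le e^{\mu|y|t/\hbar}$.

Consequently

$$F=\big\langle A_c\,[2C(t_0)C(-t_0)-1]\big\rangle$$

is even and entire, of type at most $s=2\mu t_0/\hbar$. On the real axis it equals $2A-\langle A_c\rangle$ and is bounded by $A_2$.

By Eq. (B1), the slope of $\arccos(F/A_2)$ is at most $s$. Thus, for $0\le sB\le\pi$,

$$|F(x+B/2)-F(x-B/2)|\le2A_2\sin(sB/2).$$

This difference is again real and of type at most $s$. Applying the same inequality to it gives

$$|F(B)+F(-B)-2F(0)|\le4A_2\sin^2(sB/2).\tag{B4}$$

The left side equals $4|A(B)-A(0)|$, which proves the first line of Eq. (18). Finally, $|A''''|\le s^4A_2/2$, and Eq. (B2) gives the second line.
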